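\documentclass[reqno,11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Weighted Aleksandrov estimates]
{A short proof of the weighted Aleksandrov estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Krylov's weighted Aleksandrov estimates for linear
elliptic and parabolic equations with measurable coefficients. The solution is
touched from above by an explicit barrier, and the area formula is applied
once, in an interior ball or ellipsoid centered at the point of contact. For
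uniformly nondegenerate equations this also gives the scale-invariant weight
and requires only an exterior ball condition.
\end{abstract}

\maketitle

Motivated by the weighted Sobolev theory of \cite{DK}, N.V.~Krylov \cite{Kr18}
obtained the following extension of Aleksandrov's estimate. Let $L$ be a
uniformly elliptic nondivergence operator with measurable coefficients in a
bounded $C^{1,1}$ domain $\Omega\subset\bR^d$, and let $\rho$ be the distance
to $\partial\Omega$. If $\alpha\in[0,(d+1)/2)$ and $\beta=(d+1-2\alpha)/(2d)$,
then
\begin{equation}\label{krylov}
u(x)\le\sup_{\partial\Omega}u_+
+N\rho^\beta(x)\Big(\int_\Omega\rho^\alpha(Lu)_-^d\,dy\Big)^{1/d}.
\end{equation}
This is Theorem 3.1, the main elliptic result of \cite{Kr18} (see
Remark \ref{rem:weight} about a misprint in its statement). Its parabolic
counterpart is Theorem 7.1. The proof in \cite{Kr18} starts with convex
functions in a ball and solves a degenerate Monge--Amp\`ere equation for each
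term of an infinite partition of unity. Another Monge--Amp\`ere equation leads
to linear operators. General domains are then reached by flattening the boundary
and comparing with solutions of auxiliary Dirichlet problems.

In the proof below no equation is solved and the boundary is not flattened. We
take an explicit function $\phi(\tau)$ comparable to $\tau^\gamma$, $0<\gamma<1$,
and a point $x_0$ where $u/\phi(\rho)$ is largest. At $x_0$ the function $u$
is touched from above by a smooth strict supersolution. The strictness leaves
room for a paraboloid in the ball of radius $\rho(x_0)/2$ about $x_0$, and
Aleksandrov's argument in this one ball, where the weight is essentially
constant, completes the proof.

The ingredients are known. Krylov himself maximizes a quotient of this kind in
Sections 3 and 7 of \cite{Kr18}, once the estimate in the ball is available.
Our point is that this step can replace the construction that precedes it.
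Barriers behaving like $\rho^\gamma$ are the classical way to bound
$u/\rho^\gamma$ by the \emph{supremum} of $\rho^{2-\gamma}|Lu|$; see
\cite[Theorem 4.9, Lemma 6.21]{GT}, and \cite{CS} for such bounds in nonsmooth
domains. Contact sets go back to Aleksandrov \cite{Al}. The parabolic estimate
is due to Krylov \cite{Kr76}, and we use Tso's approach to it \cite{Ts}.
Adding a barrier before passing to the contact set is standard
\cite[Chapter 4]{CC}, and localization near a maximum point appears in
\cite{Ca}. Other weighted estimates are in \cite{Na}, for domains with wedges,
and in \cite{Je,Le}, for convex functions in general convex domains.

Section \ref{sec:domain} contains the complete proof of \eqref{krylov}. In
Section \ref{sec:ball} the same lemma, with an ellipsoid in place of the ball,
gives the estimates of \cite{Kr18} for degenerate operators and convex
functions. Section \ref{sec:par} gives all their parabolic versions. The
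estimates of occupation times in \cite{Kr18} are deduced there from Theorems
3.1 and 7.1, and we have nothing to change in that deduction. Results of
\cite{Kr18} are numbered as in the arXiv version.

Throughout, $d\ge2$, $B_s(x)$ is the open ball of radius $s$ centered at $x$,
$B=B_1(0)$, $\omega_d=|B|$, and
$$
\psi(x)=1-|x|^2,\qquad \rho(x)=\dist(x,\Omega^c),\qquad f_\pm=\max(\pm f,0).
$$
Repeated indices are summed, $0/0=0$, and $f/0=\infty$ for $f>0$. We set
$$
L_1u=a^{ij}D_{ij}u+b^iD_iu,\qquad Lu=L_1u-cu,
$$
where the coefficients are measurable, $a=(a^{ij})$ is symmetric and
nonnegative definite, and $c\ge0$. In the two elliptic sections $\tr a>0$.
Relations involving coefficients or Sobolev derivatives hold almost everywhere.

\section{Uniformly elliptic equations in general domains}\label{sec:domain}

Let $\Omega$ be a bounded domain, and let $R>0$ be such that every point of
$\partial\Omega$ lies on the boundary of a ball of radius $R$ disjoint from
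$\Omega$. Every bounded $C^{1,1}$ domain admits such an $R$. Assume that, for
some constants $\delta\in(0,1]$ and $K\ge0$,
\begin{equation}\label{unif}
\delta I\le a\le\delta^{-1}I,\qquad |b|\le K.
\end{equation}

\begin{theorem}\label{thm:domain}
Let $\gamma\in(0,1)$ and $u\in W^2_{d,\loc}(\Omega)\cap C(\bar\Omega)$. Then in
$\Omega$
\begin{equation}\label{main}
u\le\sup_{\partial\Omega}u_+
+\frac{N}{\gamma(1-\gamma)}\,\rho^\gamma\,
\|\rho^{1-\gamma}(Lu)_-\|_{L_d(\Omega)},
\end{equation}
where $N=N(d,\delta,K,R,\diam\Omega)$.
\end{theorem}

\begin{corollary}[Theorem 3.1 of \cite{Kr18}]
Estimate \eqref{krylov} holds for all $\alpha\in[0,(d+1)/2)$, with $N$
depending only on $\Omega,\delta,K,\alpha$.
\end{corollary}

Indeed, take $\gamma=\beta\in(0,3/4]$. Then
$1-\gamma=\alpha/d+(d-1)/(2d)\ge\alpha/d$, and $\rho$ is bounded.

\begin{remark}\label{rem:weight}
Theorem 3.1 of \cite{Kr18} is printed with $\|\rho^\alpha(Lu)_-\|_{L_d}$.
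The weight that its proof produces, and that is used in Theorem 4.1 there, is
$\rho^{\alpha/d}$, as in \eqref{krylov}. The printed inequality follows from
\eqref{main} when $\alpha\le1-\beta$, that is, when $\alpha\le1/2$, and it is
false otherwise. To see this, take $L=\Delta$, $\zeta\in C_0^\infty(B)$ with
$\zeta(0)=1$, and $u(x)=\zeta((x-x_0)/s)$ with $2s=\rho(x_0)$. Then $u(x_0)=1$,
whereas
$$
\rho^\gamma(x_0)\|\rho^\sigma\Delta u\|_{L_d(\Omega)}\le Ns^{\gamma+\sigma-1}
\to0\quad\text{as }s\downarrow0,\quad\text{if }\sigma>1-\gamma.
$$
In particular, the power $1-\gamma$ in \eqref{main} cannot be increased.
\end{remark}

The proof rests on one local lemma, in which \eqref{unif} is not assumed.
In this section it is needed only for balls.

\begin{lemma}\label{lem:touch}
Let $S$ be a positive definite symmetric matrix and
$E=\{x:|S(x-x_0)|<1\}$. Let $u\in W^2_d(E)\cap C(\bar E)$ and
$V\in C^2(\bar E)$ satisfy $u\le V$ in $E$ and $u(x_0)=V(x_0)$. If $h>0$ is a
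constant such that
\begin{equation}\label{strict}
V\ge h,\qquad L_1V\le-3h\big(\tr(SaS)+|Sb|\big)
\end{equation}
in $E$, then
\begin{equation}\label{local}
h^d\le N(d)\,|E|\int_E(\det a)^{-1}(Lu)_-^d\,dx.
\end{equation}
\end{lemma}

\begin{proof}
The change of variables $x\mapsto S(x-x_0)$ replaces $a,b$ with $SaS,Sb$ and
preserves the right-hand side of \eqref{local}. So let $S=I$, $x_0=0$, $E=B$.
Put
$$
w=u-V+h\psi,\qquad \Gamma=\{x\in B:\ w\ge0,\ |Dw|\le h,\ D^2w\le0\}.
$$
Then $w(0)=h$ and $w\le0$ on $\partial B$. We recall why this implies
Aleksandrov's inequality
\begin{equation}\label{area}
\omega_d(h/4)^d\le\int_\Gamma|\det D^2w|\,dx.
\end{equation}
Suppose only that $w(0)>3h/4$ and $w<h/4$ on $\partial B$, but that $w$ is
smooth. For $|p|<h/4$ the function $w-p\cdot x$ attains its maximum over
$\bar B$ at an interior point. This point belongs to $\Gamma$, and $Dw=p$ there.
Thus \eqref{area} follows from the area formula. In general, apply this to
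smooth $w_n$ tending to $w$ uniformly and in $W^2_d(B)$, with first and second
derivatives converging a.e. Since $\limsup_n I_{\Gamma_n}\le I_\Gamma$ a.e.\ for
the corresponding sets $\Gamma_n$, and $\det D^2w_n\to\det D^2w$ in $L_1(B)$,
the inequality passes to the limit.

On $\Gamma$ we have $u\ge V-h\ge0$, so that $L_1u\ge Lu$. We also have
$|D(u-V)|\le3h$ there. Hence, by \eqref{strict},
\begin{equation}\label{onGamma}
a^{ij}D_{ij}w=L_1u-L_1V-b^iD_i(u-V)-2h\tr a\ge Lu\quad\text{on }\Gamma.
\end{equation}
For nonnegative definite symmetric $n\times n$ matrices $A\ne0$ and $H$,
\begin{equation}\label{amgm}
\det H\le(\det A)^{-1}(\tr AH)^n.
\end{equation}
If $\det A>0$, this follows from the arithmetic-geometric mean inequality. If
$\det A=0$, it only says that $\tr AH=0$ forces $H$ to be singular. Taking
$A=a$ and $H=-D^2w$, we get $|\det D^2w|\le(\det a)^{-1}(Lu)_-^d$ on $\Gamma$,
and \eqref{area} gives \eqref{local}.
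\end{proof}

All our barriers are built from one function. For $\gamma\in(0,1)$ and
$\Lambda\ge0$, set $\theta=\gamma(1-\gamma)$ and
$$
\phi(\tau)=\gamma\int_0^\tau\xi^{\gamma-1}e^{-\Lambda\xi}\,d\xi,\qquad\tau>0.
$$
It is increasing and concave, and
\begin{equation}\label{phi}
e^{-\Lambda\tau}\tau^\gamma\le\phi(\tau)\le\tau^\gamma,\qquad
\phi''(\tau)+\Lambda\phi'(\tau)=-\theta e^{-\Lambda\tau}\tau^{\gamma-2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:domain}]
Subtracting from $u$ any constant greater than $\sup_{\partial\Omega}u_+$ does
not decrease $Lu$. So we may assume that $u<0$ on $\partial\Omega$ and that $u$
is positive somewhere. Define $\Lambda$ by $\delta\Lambda=d/(\delta R)+K$. The
function $u/\phi(\rho)$ attains its maximum $M>0$ at some $x_0\in\Omega$.
Since $u\le M\rho^\gamma$, it suffices to estimate $M$.

Let $z\in\partial\Omega$ be a point nearest to $x_0$, let $B_R(y)$ be an
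exterior ball at $z$, and put $\ell(x)=|x-y|-R$. Then $\rho\le\ell$ in
$\Omega$, while $\ell(x_0)\le|x_0-z|=\rho(x_0)$. Therefore $V=M\phi(\ell)$
satisfies
$$
u\le V\quad\text{in }\Omega,\qquad u(x_0)=V(x_0).
$$
In $\Omega$ we have $|D\ell|=1$ and $D^2\ell\le I/R$, so that
$L_1\ell\le\delta\Lambda$. As $\phi''<0<\phi'$, it follows that
$$
L_1V=M\big(\phi''a^{ij}D_i\ell D_j\ell+\phi'L_1\ell\big)
\le\delta M(\phi''+\Lambda\phi')
=-\delta\theta Me^{-\Lambda\ell}\ell^{\gamma-2}.
$$

Take $s=\rho(x_0)/2$, $S=I/s$, and $E=B_s(x_0)$, and write $R_1=\diam\Omega$.
In $E$ we have $s\le\rho\le\ell\le3s\le R_1$, and hence
\begin{gather*}
V\ge e^{-\Lambda R_1}Ms^\gamma,\qquad
L_1V\le-(\delta/9)e^{-\Lambda R_1}\theta Ms^{\gamma-2},\\
\tr(SaS)+|Sb|\le(d/\delta+KR_1)s^{-2}.
\end{gather*}
Thus \eqref{strict} holds with $h=\kappa\theta Ms^\gamma$, where
$\kappa=\kappa(d,\delta,K,R,R_1)>0$. By Lemma \ref{lem:touch},
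$$
\theta M\le Ns^{1-\gamma}\|(Lu)_-\|_{L_d(E)}
\le N\|\rho^{1-\gamma}(Lu)_-\|_{L_d(\Omega)},
$$
which is the required bound.
\end{proof}

\section{Degenerate elliptic equations in a ball}\label{sec:ball}

We now replace \eqref{unif} with the condition
\begin{equation}\label{drift}
|b|\le K\mu,\quad\text{where $\mu$ is the smallest eigenvalue of $a$}.
\end{equation}
Let $\alpha\in[0,(d+1)/2)$ and $\beta=(d+1-2\alpha)/(2d)$.

\begin{theorem}[Theorems 1.7 and 2.1 of \cite{Kr18}]\label{thm:ball}
If $u\in W^2_{d,\loc}(B)\cap C(\bar B)$, then in $B$
$$
u\le\sup_{\partial B}u_++N(d,\alpha,K)\,\psi^\beta
\Big(\int_B\psi^\alpha(\det a)^{-1}(Lu)_-^d\,dx\Big)^{1/d}.
$$
If $c=0$, one can replace $u_+$ with $u$.
\end{theorem}

\begin{corollary}[Theorem 1.1 of \cite{Kr18}]\label{cor:MA}
If $u\in W^2_{d,\loc}(B)\cap C(\bar B)$ is convex, then in $B$
$$
u\ge\inf_{\partial B}u-N(d,\alpha)\,\psi^\beta
\Big(\int_B\psi^\alpha\det D^2u\,dx\Big)^{1/d}.
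$$
\end{corollary}

To obtain the corollary, fix $\varepsilon>0$, put $H=D^2u$, and define
$\lambda(x)>0$ by $\det(H+\lambda I)=\det H+\varepsilon$. Apply the theorem to
$-u$ with $a=(H+\lambda I)^{-1}$, $b=0$, $c=0$. Here $L(-u)\ge-d$, and it
remains to let $\varepsilon\downarrow0$.

\begin{remark}
For the corollary alone even the barrier is unnecessary. The classical
unweighted estimate says that, if $v\in W^2_{d,\loc}(B)\cap C(\bar B)$ is
convex, $v>0$ on $\partial B$, and $v(x_0)<0$, then
$$
\omega_d|v(x_0)|^d\psi^{-(d+1)/2}(x_0)\le\int_{\{v\le0\}}\det D^2v\,dx.
$$
(On the left is the volume of the ellipsoid $|p|-p\cdot x_0\le|v(x_0)|$, each
point of which is a subgradient of $v$ somewhere in $\{v\le0\}$.) Add a constant
to $u$ so that $u>0$ on $\partial B$, and let $-u/\psi^\beta$ attain a positive
maximum $M$ at $x_0$. Take $v=u-u(x_0)/2$. On $\{v\le0\}$ we have
$\psi^\beta\ge\psi^\beta(x_0)/2$, and therefore
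$$
\omega_d(M/2)^d\le\psi^\alpha(x_0)\int_{\{v\le0\}}\det D^2u\,dx
\le2^{\alpha/\beta}\int_B\psi^\alpha\det D^2u\,dx.
$$
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
As before, we may assume that $u<0$ on $\partial B$ and that $u$ is positive
somewhere. If $c=0$, the constant subtracted may have either sign. Take $\phi$
with $\gamma=\beta$ and $\Lambda=K^2/4$. Let $u/\phi(\psi)$ attain its maximum
$M>0$ at $x_0\in B$. Then $V=M\phi(\psi)$ touches $u$ from above at $x_0$.
By \eqref{drift},
$$
2|b\cdot x|\le\mu+K^2\mu|x|^2\le\tr a+K^2(ax,x),
$$
so that
\begin{align}
L_1V&=M\big[4\phi''(ax,x)-2\phi'(\tr a+b\cdot x)\big]\notag\\
&\le M\big[4(\phi''+\Lambda\phi')(ax,x)-\phi'\tr a\big]\notag\\
&\le-e^{-\Lambda}\theta M\psi^\gamma
\big[\psi^{-2}(ax,x)+\psi^{-1}\tr a\big].\label{ballbarrier}
\end{align}

Rotate the coordinates so that $x_0=|x_0|e_1$, and put
$$
s=\psi(x_0),\qquad S=8\diag(s^{-1},s^{-1/2},\dots,s^{-1/2}).
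$$
The corresponding ellipsoid $E$ has volume $8^{-d}\omega_ds^{(d+1)/2}$.
In $\bar E$ we have $|x^1-x_0^1|\le s/8$ and $|x-x_0|\le\sqrt s/8$. Consequently,
$$
|\psi(x)-s|=\big|2x_0\cdot(x-x_0)+|x-x_0|^2\big|\le s/2,
\qquad|x-e_1|\le2\sqrt s.
$$
The first inequality shows that $\bar E\subset B$. The second gives
$a^{11}\le2(ax,x)+8s\tr a$. Since also $|Sb|\le8Ks^{-1}\tr a$, we obtain in $E$
$$
\tr(SaS)+|Sb|\le N(K)\big[s^{-2}(ax,x)+s^{-1}\tr a\big].
$$
Comparing this with \eqref{ballbarrier} and using \eqref{phi}, we see that
\eqref{strict} holds with $h=\kappa\theta Ms^\gamma$, where
$\kappa=\kappa(K)>0$. As $(d+1)/2-\gamma d=\alpha$, Lemma \ref{lem:touch} yields
$$
M^d\le Ns^\alpha\int_E(\det a)^{-1}(Lu)_-^d\,dx
\le N\int_B\psi^\alpha(\det a)^{-1}(Lu)_-^d\,dx.
$$
Finally, $u\le M\psi^\beta$.
\end{proof}

\section{Parabolic equations in cylinders}\label{sec:par}

Fix $T\in(0,\infty)$ and set
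$$
\Pi=[0,T)\times\Omega,\qquad
\partial'\Pi=([0,T]\times\partial\Omega)\cup(\{T\}\times\bar\Omega).
$$
The coefficients now depend on $(t,x)$, and
$$
Lu=r\partial_tu+L_1u-cu,
$$
where $r\ge0$ is measurable and $r+\tr a>0$. In this section
$$
u\in W^{1,2}_{d+1,\loc}(\Pi)\cap C(\bar\Pi),\qquad
\alpha\in[0,(d+1)/2),\qquad\beta=\frac12-\frac{\alpha}{d+1}.
$$

\begin{theorem}\label{thm:cyl}
Let $\Omega$ be as in Section \ref{sec:domain}, let $r=1$, and assume
\eqref{unif}. Then, for $\gamma\in(0,1)$, in $\Pi$
$$
u\le\sup_{\partial'\Pi}u_++\frac{N}{\gamma(1-\gamma)}\,\rho^\gamma\,
\|\rho^{d/(d+1)-\gamma}(Lu)_-\|_{L_{d+1}(\Pi)},
$$
where $N=N(d,\delta,K,R,\diam\Omega)$.
\end{theorem}

\begin{corollary}[Theorem 7.1 of \cite{Kr18}]
Under the same assumptions, in $\Pi$
$$
u\le\sup_{\partial'\Pi}u_++N(\Omega,\delta,K)\,\rho^\beta
\Big(\int_\Pi\rho^\alpha(Lu)_-^{d+1}\,dx\,dt\Big)^{1/(d+1)}.
$$
\end{corollary}

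Here we take $\gamma=(d-\alpha)/(d+1)$. This exponent exceeds $\beta$ and lies
in $[1/6,d/(d+1)]$, so the constant is independent of $\alpha$.

\begin{remark}
Theorem 7.1 of \cite{Kr18} is also printed with $\rho^\alpha$ inside the norm.
That version follows from Theorem \ref{thm:cyl} with $\gamma=\beta$ when
$\alpha\le(d-1)/(2d)$. It fails for larger $\alpha$, as is seen by arguing as in
Remark \ref{rem:weight} with the functions
$\zeta((t-T/2)/s^2,(x-x_0)/s)$.
\end{remark}

\begin{theorem}[Theorems 5.8 and 6.1 of \cite{Kr18}]\label{thm:round}
Let $\Omega=B$ and assume \eqref{drift}. Then in $\Pi$
$$
u\le\sup_{\partial'\Pi}u_++N(d,\alpha,K)\,\psi^\beta
\Big(\int_\Pi\psi^\alpha(r\det a)^{-1}(Lu)_-^{d+1}\,dx\,dt\Big)^{1/(d+1)}.
$$
If $c=0$, one can replace $u_+$ with $u$.
\end{theorem}

\begin{corollary}[Theorem 5.3 of \cite{Kr18}]
If $\Omega=B$ and $u$ is convex in $x$ and increasing in $t$, then in $\Pi$
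$$
u\ge\inf_{\partial'\Pi}u-N(d,\alpha)\,\psi^\beta
\Big(\int_\Pi\psi^\alpha\,\partial_tu\det D^2u\,dx\,dt\Big)^{1/(d+1)}.
$$
\end{corollary}

This is derived like Corollary \ref{cor:MA}, with
$H=\diag(\partial_tu,D^2u)$ and $\diag(r,a)=(H+\lambda I)^{-1}$.

The barriers constructed above serve for both theorems. Only the local lemma
has to be adapted.

\begin{lemma}\label{lem:par}
Let $S,E$ be as in Lemma \ref{lem:touch}, with $\bar E\subset\Omega$. Let
$t_0\in[0,T)$, $Q=(t_0,T)\times E$, and $V=V(x)\in C^2(\bar E)$. Assume that
$$
u\le V\ \text{in }Q,\qquad u(t_0,x_0)=V(x_0),\qquad u(T,\cdot)\le0\ \text{in }E.
$$
If \eqref{strict} holds in $Q$ with a constant $h>0$, then
$$
h^{d+1}\le N(d)\,|E|\int_Q(r\det a)^{-1}(Lu)_-^{d+1}\,dx\,dt.
$$
\end{lemma}

\begin{proof}
Again we may take $S=I$ and $x_0=0$. Put $w=u-V+h\psi$ and
$$
\Gamma=\{(t,x)\in Q:\ w\ge0,\ |Dw|\le h,\ D^2w\le0,\ \partial_tw\le0\}.
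$$
We have $w(t_0,0)=h$. Also $w\le0$ for $|x|=1$ and, since $V\ge h$, for $t=T$.
Choose $t_0<t_1<t_2<T$ so that $w(t_1,0)>3h/4$ and $w<h/4$ on the lateral
boundary and on the top $t=t_2$ of the cylinder $[t_1,t_2]\times\bar B$.

First let $w$ be smooth in this cylinder. If $|p|<h/4$ and $h/2<k<3h/4$, then
$w-p\cdot x-k$ is positive at $(t_1,0)$ and negative on the lateral boundary and
on the top. Among its zeros in the cylinder take one with the largest $t$. This
point belongs to $\Gamma$, and $(w-x\cdot Dw,Dw)=(k,p)$ there. The Jacobian of
the map $(t,x)\mapsto(w-x\cdot Dw,Dw)$ is $\partial_tw\det D^2w$, so the area
formula gives
$$
\omega_d(h/4)^{d+1}\le\int_\Gamma|\partial_tw\det D^2w|\,dx\,dt.
$$
This extends to our $w$ exactly as \eqref{area} did, by approximating $w$
uniformly and in $W^{1,2}_{d+1}((t_1,t_2)\times B)$.

Since $\partial_tw=\partial_tu$, the computation in \eqref{onGamma} shows that
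$r\partial_tw+a^{ij}D_{ij}w\ge Lu$ on $\Gamma$. By \eqref{amgm} with $n=d+1$,
$A=\diag(r,a)$, and $H=-\diag(\partial_tw,D^2w)$, the last integrand is at most
$(r\det a)^{-1}(Lu)_-^{d+1}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:cyl} and \ref{thm:round}]
After subtracting a constant, we may assume that $u<0$ on $\partial'\Pi$ and
that $u$ is positive somewhere. For Theorem \ref{thm:cyl}, take $\phi$ as in the
proof of Theorem \ref{thm:domain} and maximize $u/\phi(\rho)$. For Theorem
\ref{thm:round}, take $\phi$ with $\gamma=\beta$ and $\Lambda=K^2/4$ and
maximize $u/\phi(\psi)$. In either case the maximum $M>0$ is attained at a point
$(t_0,x_0)\in\Pi$.

Starting from $M$ and $x_0$, define $V,s,S,E$, and $h=\kappa\theta Ms^\gamma$ as
in the proof of Theorem \ref{thm:domain} or \ref{thm:ball}, respectively. The
verification of \eqref{strict} there was pointwise and used only \eqref{unif}
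or \eqref{drift}, so it is valid for every $t$. Lemma \ref{lem:par} gives
$$
(\theta M)^{d+1}\le Ns^{-\gamma(d+1)}|E|
\int_Q(r\det a)^{-1}(Lu)_-^{d+1}\,dx\,dt.
$$
In the first case $|E|=\omega_ds^d$, $r\det a\ge\delta^d$, and
$s\le\rho\le3s$ in $E$. In the second case $s^{-\gamma(d+1)}|E|=N(d)s^\alpha$
and $s\le2\psi$ in $E$. Together with $u\le M\rho^\gamma$ and
$u\le M\psi^\beta$, respectively, this proves both theorems.
\end{proof}

\end{document}
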